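\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Optimal Selections of the Inverse Numerical Range Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 15A60, 47A12; Secondary 54C65}
\keywords{Numerical range; inverse continuity; continuous selections; H\"older regularity}

\begin{abstract}
The numerical range $F(A)$ of a matrix or bounded operator $A$ is the set of values of $f_A(x)=\ip{Ax}{x}$ on unit vectors. For every matrix we construct a selection of $f_A^{-1}$ that is continuous wherever $f_A^{-1}$ is weakly continuous, which answers a question of Lins and Parihar. The selection is real analytic in the interior of $F(A)$ and locally $\frac12$-H\"older up to the boundary, and this exponent is optimal. For every bounded operator we show that the selection problem reduces to the extreme points of $\overline{F(A)}$. Consequently strong continuity always yields a continuous selection. In infinite dimensions weak continuity does not.
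\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded operator on a complex Hilbert space $\HH$ with unit sphere $S$. The map $f_A(x)=\ip{Ax}{x}$ sends $S$ onto the \emph{numerical range} $F(A)$. This set is convex, and it is compact when $\HH=\C^n$. A \emph{selection} on $U\subseteq F(A)$ is any map $g:U\to S$ with $f_A(g(z))=z$ for all $z\in U$. We ask how regular a selection can be.

Call $f_A$ \emph{open at} $x$ if it maps neighborhoods of $x$ onto relative neighborhoods of $f_A(x)$ in $F(A)$. Following \cite{CJKLS}, $f_A^{-1}$ is \emph{weakly continuous} at $z$ if $f_A$ is open at some point of $f_A^{-1}(z)$, and \emph{strongly continuous} at $z$ if $f_A$ is open at all of them. A selection on $F(A)$ can be continuous only at points of weak continuity. For a matrix, weak continuity fails at no more than finitely many boundary points $w_1,\dots,w_k$, which are described in \cite{LLS,SW}. Both properties were studied for operators in \cite{LS}.

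Lins and Parihar \cite[Theorem 1]{LP} proved that a matrix admits a continuous selection on $F(A)\setminus G$ for each open set $G\supseteq\{w_1,\dots,w_k\}$. They asked whether it is enough to remove the points $w_j$ themselves. We are not aware of later progress on this question. Our main result answers it and gives the best possible modulus of continuity.

\begin{theorem}\label{thm:matrix}
Let $A\in M_n(\C)$, and let $w_1,\dots,w_k$ be the points where $f_A^{-1}$ is not weakly continuous. Put $\delta(z)=\min_j|z-w_j|$, with $\delta=\infty$ if $k=0$. There is a selection $g$ on $F(A)\setminus\{w_1,\dots,w_k\}$ that is real analytic on $\inter F(A)$ and satisfies
\begin{equation}\label{eq:main}
\|g(z)-g(z')\|\le C\left(|z-z'|^{1/2}+\frac{|z-z'|}{\delta(z)}\right)
\end{equation}
for all $z,z'$ in its domain, with $C$ depending only on $A$.
\end{theorem}

The domain cannot be enlarged, and neither term in \eqref{eq:main} can be improved (see the end of Section \ref{sec:construct}). The exponent $\frac12$ also occurs in Tam's estimate for the distance to a fiber of the Schur--Horn map \cite{Tam}, a pointwise estimate that does not produce a selection.

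For operators, $F(A)$ need not be closed and its boundary need not be piecewise analytic. Even so, the only obstructions lie at the extreme points.

\begin{theorem}\label{thm:operator}
Let $A$ be a bounded operator, let $X$ be the set of extreme points of $\overline{F(A)}$, and let $E\subseteq X\cap F(A)$. The following are equivalent.
\begin{enumerate}
\item Some selection on $F(A)$ is continuous at every point of $E$.
\item No point of $E$ is a limit of points of $X\setminus F(A)$, and some selection on $X\cap F(A)$ is continuous at every point of $E$.
\item Some selection on $F(A)$ is real analytic on $\inter F(A)$ and continuous at every point of $E\cup(F(A)\setminus X)$.
\end{enumerate}
\end{theorem}

From this we determine how far the Lins--Parihar theorem extends to operators.

\begin{theorem}\label{thm:strongweak}
\begin{enumerate}
\item Every bounded operator $A$ admits a selection on $F(A)$ that is real analytic on $\inter F(A)$ and continuous wherever $f_A^{-1}$ is strongly continuous.
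\item There is a bounded operator $A$ on a separable Hilbert space such that $F(A)$ is the closed unit disk and $f_A^{-1}$ is weakly continuous everywhere, but no arc of the unit circle admits a continuous selection.
\end{enumerate}
\end{theorem}

The construction in \cite{LP} lifts the chords that issue from one fixed boundary point. We keep the idea of lifting chords. For Theorem \ref{thm:matrix} we let both ends of the chord move, and for Theorem \ref{thm:operator} we arrange the chords in an infinite triangulation.

\section{Preliminaries}

Write $F=F(A)$ and $\Omega=\inter F$. For a real affine function $m(z)=\alpha+\beta\re z+\gamma\im z$, let $m(A)=\alpha I+\beta\re A+\gamma\im A$. A vector $x$ belongs to $f_A^{-1}(z)$ exactly when $\ip{m(A)x}{x}=m(z)$ for all $m$. A \emph{supporting function} at $z\in F\cap\partial F$ is a nonconstant affine $\ell$ with $\ell\ge0$ on $F$ and $\ell(z)=0$. Then $\ell(A)\ge0$, so $\ell(A)x=0$ for every $x\in f_A^{-1}(z)$.

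We call $x\in S$ \emph{normal} if it is an eigenvector of every $m(A)$, and \emph{regular} if $m(A)x\ne0$ for every $m\neq0$. If $m(A)x=0$, then
\begin{equation}\label{eq:quad}
m(f_A(y))=\ip{m(A)(y-x)}{y-x}\qquad(y\in S).
\end{equation}
A nonzero affine function cannot vanish to second order. Hence \emph{a locally Lipschitz selection on an open set has only regular values}.

Two vectors $x,y$ are \emph{compatible} if $\re\ip{m(A)x}{y}=0$ for all $m$, and \emph{decoupled} if $\ip{m(A)x}{y}=0$ for all $m$. For pairwise compatible $x_j\in S$ and weights $t_j\ge0$ with sum $1$,
\begin{equation}\label{eq:sum}
\textstyle\sum_j\sqrt{t_j}\,x_j\in S\quad\text{and}\quad f_A\big(\sum_j\sqrt{t_j}\,x_j\big)=\sum_jt_jf_A(x_j).
\end{equation}
Taking real parts of inner products with the $x_j$ also gives
\begin{equation}\label{eq:vanish}
\textstyle m(A)\sum_j\sqrt{t_j}\,x_j=0\quad\Longrightarrow\quad m(f_A(x_j))=0\text{ whenever }t_j>0.
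\end{equation}

\begin{lemma}\label{lem:chord}
Let $f_A(x)$ and $f_A(y)$ be distinct extreme points of $F$. Let $\ell$ be a supporting function at $f_A(x)$, let $\kappa$ be an affine function that vanishes at $f_A(x)$ and is not a multiple of $\ell$, and put $\hat x=\kappa(A)x$.
\begin{enumerate}
\item $\ip yx$ is a real multiple of $\ip y{\hat x}$. Thus, for $|\omega|=1$, the vectors $\omega x$ and $y$ are compatible if and only if $\re\ip y{\omega\hat x}=0$. If $x$ is normal, then $x$ and $y$ are decoupled.
\item Suppose $x$ is not normal and the segment $[f_A(x),f_A(y)]$ meets $\Omega$. Call a unimodular $\omega$ \emph{bad} if $\omega x$ is compatible with $y$ and $\sqrt s\,y+\sqrt{1-s}\,\omega x$ fails to be regular for some $s\in(0,1)$. At most one $\omega$ is bad, and none is bad unless $\ip y{\hat x}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $1,\ell,\kappa$ span all affine functions. So every $m(A)x$ is a real combination of $x$ and $\hat x$, and $x$ is normal exactly when $\hat x=0$.

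(1) Let $\ell'=\alpha+\beta\ell+\gamma\kappa$ be a supporting function at $f_A(y)$. Then
$$0=\ip{\ell'(A)y}{x}=\alpha\ip yx+\gamma\ip y{\hat x},$$
which proves the first claim if $\alpha\ne0$. If $\alpha=0$, then $x,y\in\ker\ell'(A)$. The compression of $A$ to this kernel has numerical range $F\cap\{\ell'=0\}=[f_A(x),f_A(y)]$. After a rotation and translation it is self-adjoint, and $x,y$ are eigenvectors for different eigenvalues. So $\ip yx=0$. The other claims follow from the first.

(2) Suppose $m\neq0$ and $m(A)$ annihilates the given vector. By \eqref{eq:vanish}, $m$ vanishes on the segment. This determines $m$ up to a factor, and $m$ is not a multiple of $\ell$. Normalize $m$ so that $m(A)x=\hat x$. Then $\sqrt s\,m(A)y=-\sqrt{1-s}\,\omega\hat x\neq0$. This equation determines $\omega$, and its inner product with $y$ gives $\ip y{\hat x}=0$.
\end{proof}

The next lemma supplies the analyticity in all three theorems.

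\begin{lemma}\label{lem:smooth}
Let $g$ be a continuous selection on $\Omega$ with regular values. There is a real analytic selection $\tilde g$ on $\Omega$ such that $\tilde g-g$ tends to $0$ at $\partial\Omega$. If $g$ is locally Lipschitz, then $\tilde g-g$ may also be taken $\frac12$-H\"older on $\Omega$.
\end{lemma}

\begin{proof}
We first obtain an analytic retraction onto the fibers by Lagrange duality. For $(v,z)\in\HH\times\C$, define $\psi(\ell)=\ell(z)+\ip{\ell(A)^{-1}v}{v}$ on the open convex set of affine functions $\ell$ that are positive on $\overline F$. With $x=\ell(A)^{-1}v$, the first two derivatives of $\psi$ in the direction $m$ are
$$m(z)-\ip{m(A)x}{x}\qquad\text{and}\qquad2\ip{\ell(A)^{-1}m(A)x}{m(A)x}\ge0 .$$
Let $\mathcal G$ be the set of $(v,z)$ for which $\psi$ has a nondegenerate critical point $\ell$. This point is unique by convexity, and $r(v,z)=\ell(A)^{-1}v$ lies in $f_A^{-1}(z)$. By the analytic implicit function theorem, $\mathcal G$ is open and $r$ is real analytic. If $x$ is regular, then $\ell=1$ shows that $(x,f_A(x))\in\mathcal G$ and $r(x,f_A(x))=x$.

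Exhaust $\Omega$ by compact convex sets $K_j\subset\inter K_{j+1}$, with $K_0=K_{-1}=\emptyset$. Put $\Sigma_j=K_j\setminus\inter K_{j-1}$. We measure functions in the $C^{1/2}$ norm if $g$ is locally Lipschitz and in the supremum norm otherwise. Let $\|\cdot\|_j$ be this norm on $\Sigma_j$. Given $\eta_j>0$, there is a real analytic $u:\Omega\to\HH$ with $\|u-g\|_j<\eta_j$ for all $j$. We recall Whitney's argument \cite{Whitney}, since we need it for vector-valued maps.

Take $\chi_j\in C_c^\infty(\Omega)$ equal to $1$ on $\Sigma_j$ and to $0$ near $K_{j-2}$. Let $u_j$ be the convolution of $v_j=\chi_j(g-u_1-\dots-u_{j-1})$ with a Gaussian on $\R^2$. If the variance is small enough, then $u_j-v_j$ has norm less than a prescribed $\epsilon_j$, and the entire extension of $u_j$ is smaller than $2^{-j}$ on
$$\{\xi+i\xi'\in\C^2:\xi\in K_{j-2},\ |\xi'|\le\dist(\xi,\partial K_{j-2})\}.$$
So $u=\sum u_j$ is real analytic on $\Omega$. Moreover $\|g-u_1-\dots-u_j\|_j<\epsilon_j$, and $\|u_{j+1}\|_j\le C_j\epsilon_j+\epsilon_{j+1}$ with $C_j$ depending only on $\chi_{j+1}$, and $\|u_i\|_j<\epsilon_i$ for $i\ge j+2$. Small enough $\epsilon_j$ therefore give the approximation.

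The graph of $g$ over $\Sigma_j$ is compact, so it has a neighborhood in $\mathcal G$ on which $D_vr$ is bounded and Lipschitz. For small $\eta_j$, the selection $\tilde g(z)=r(u(z),z)$ is thus defined, and
$$\tilde g-g=\int_0^1D_vr\big(g+\tau(u-g),z\big)(u-g)\,d\tau$$
satisfies $\|\tilde g-g\|_j\le2^{-j}$. This proves the first claim. The second follows because a line segment meets each $\Sigma_j$ in at most two segments.
\end{proof}

\section{Vectors Generating the Boundary}

In this section $A\in M_n(\C)$ and $\Omega\ne\emptyset$. Let $H(\theta)=\re(e^{-i\theta}A)$. By Rellich's theorem \cite[Theorem II.6.1]{Kato}, $H(\theta)=\sum_j\lambda_j(\theta)P_j(\theta)$, with distinct analytic functions $\lambda_j$ and analytic, mutually orthogonal projections $P_j$. The largest eigenvalue passes from one branch to another at finitely many \emph{switching angles} modulo $2\pi$.

On the closed interval between consecutive switching angles, let $\lambda$ be the largest branch and $P$ its projection. The kernels of the $P(\theta)$ fill a null set. So, as in \cite[Lemma 1]{LP}, a suitable $v$ gives an analytic unit eigenvector $e(\theta)=P(\theta)v/\|P(\theta)v\|$. If there are no switching angles, then $e$ is $2\pi$-periodic. We call the curve
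$$f_A(e(\theta))=e^{i\theta}\big(\lambda(\theta)+i\lambda'(\theta)\big)$$
an \emph{arc}. At a switching angle one arc ends with a vector $e^-$ and the next begins with a vector $e^+$. We call the segment $[f_A(e^-),f_A(e^+)]$ a \emph{link}. Since the largest eigenvalue is the support function of $F$, the arcs and links traverse $\partial F$ once counterclockwise. The facts below are essentially known (compare \cite{LLS,SW}), and we prove them in the form that we need.

\begin{lemma}\label{lem:boundary}
\begin{enumerate}
\item An arc is either a single point or \emph{curved}, meaning that it has nonzero speed and curvature everywhere, endpoints included. In the first case $e(\theta)$ may be taken constant and normal.
\item The vectors $e^-$ and $e^+$ of a link are decoupled.
\item If a link is a single point $w$, then both adjacent arcs are curved. Pre-images of points tending to $w$ along the two arcs are asymptotically orthogonal, so $f_A^{-1}$ is not weakly continuous at $w$.
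\end{enumerate}
\end{lemma}

\begin{proof}
(1) The velocity of an arc is $ie^{i\theta}(\lambda+\lambda'')$. Differentiating $(\lambda-H)e=0$ twice and using $H''=-H$ gives
\begin{equation}\label{eq:diff}
(\lambda'-H')e=-(\lambda-H)e',\qquad\lambda+\lambda''=2\ip{(\lambda-H)e'}{e'}\ge0 .
\end{equation}
Suppose $\lambda+\lambda''$ vanishes at $\theta_*$. Since $\lambda-H\ge0$, both sides of the first equation vanish there, so $e(\theta_*)$ is normal. Let $z_*=f_A(e(\theta_*))$. For $\theta$ near $\theta_*$, the eigenvectors $e(\theta)$ and $e(\theta_*)$ of $H(\theta)$ are not orthogonal, so $\lambda(\theta)=\re(e^{-i\theta}z_*)$. By analyticity this holds for all $\theta$. The arc is then the point $z_*$, and $e(\theta_*)$ lies in the range of every $P(\theta)$.

(2) The vectors $e^\pm$ belong to different branches, so they are orthogonal. Both lie in $\ker(\lambda-H)$ at the switching angle, and \eqref{eq:diff} gives $\ip{H'e^-}{e^+}=0$. The matrices $I,H,H'$ span all the $m(A)$.

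(3) The two branches have the same value and derivative at the switching angle. If both arcs were points, the branches would coincide. If exactly one were a point, its branch would have the smaller second derivative and so would be smaller on both sides. Hence both arcs are curved. Pre-images of nearby points on them lie in the ranges of two different projections $P_j$, and these ranges are orthogonal in the limit.
\end{proof}

Suppose now that some arc $\Gamma$ is curved. We construct two paths that start together on $\Gamma$, run around $\partial F$ in opposite directions, and remain compatible. Below, $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{lem:paths}
There are Lipschitz paths $x,y:[0,1]\to S$ with the following properties, where $a=f_A\circ x$ and $b=f_A\circ y$.
\begin{enumerate}
\item $a$ runs clockwise over a short subarc inside $\Gamma$, analytically and with nonzero speed.
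\item $b$ runs counterclockwise over the rest of $\partial F$, from $a(0)$ to $a(1)$. It is analytic with nonzero speed near $0$ and $1$.
\item $[0,1]$ is a finite union of closed intervals, on each of which either $b$ is constantly equal to some $w_j$, or $|b(t)-b(t')|\ge c|t-t'|^2$.
\item $x(t)$ and $y(t)$ are compatible for all $t$, and $y(t)=\pm ix(t)$ for $t=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Gamma$, the vector of Lemma \ref{lem:chord} can be taken to be $\hat e(\theta)=(H'(\theta)-\lambda'(\theta))e(\theta)$, which is analytic. Choose a short interval of angles, interior to the parameter interval of $\Gamma$, on which each of the finitely many functions $\ip{e^\pm}{\hat e(\theta)}$ is either identically zero or nowhere zero. Traverse it backwards at constant speed to obtain $x(t)$ and $\hat x(t)$.

The rest of $\partial F$ is a finite sequence of curved pieces and links, beginning and ending with a piece of $\Gamma$. Here we omit the arcs that are points. Assign consecutive subintervals of $[0,1]$ to these pieces and links.

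On a curved piece let $\theta$ be affine in $t$, and consider the analytic function $\sigma(t)=\ip{e(\theta)}{\hat x(t)}$. If $\sigma\equiv0$, let $y(t)=e(\theta)$. Otherwise write $\sigma$ as a real polynomial times a nowhere vanishing analytic function $\sigma_1$ (compare \cite[Lemma 3]{LP}), and let
$$y(t)=i\,\frac{\overline{\sigma_1(t)}}{|\sigma_1(t)|}\,e(\theta).$$
In both cases $\re\ip{y(t)}{\hat x(t)}=0$. So $x(t)$ and $y(t)$ are compatible, by Lemma \ref{lem:chord} if $0<t<1$ and by continuity if $t=0,1$. At $t=0,1$ the vector $y(t)$ is a unimodular multiple of $x(t)$, and compatibility forces the multiple to be $\pm i$.

Where two links meet, let $y(t)$ be the normal vector of the omitted arc. It is decoupled from $x(t)$ by Lemma \ref{lem:chord}.

Now let $[t_1,t_2]$ belong to a link. The vectors $y(t_1)$ and $y(t_2)$ have already been chosen as multiples of $e^-$ and $e^+$. There are analytic unimodular multiples $y^\pm(t)$ of $e^\pm$ that are compatible with $x(t)$ on $[t_1,t_2]$ and satisfy $y^-(t_1)=y(t_1)$ and $y^+(t_2)=y(t_2)$. Indeed, if $\sigma=\ip{e^\pm}{\hat x}$ vanishes identically we use a constant factor, and otherwise we use $i\bar\sigma/|\sigma|$ or its negative. Put
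$$y(t)=\cos\tau\;y^-(t)+\sin\tau\;y^+(t),\qquad\tau=\frac\pi2\cdot\frac{t-t_1}{t_2-t_1}.$$
This vector is compatible with $x(t)$. By Lemma \ref{lem:boundary}(2) it is a unit vector, and $b(t)=\cos^2\tau\,f_A(e^-)+\sin^2\tau\,f_A(e^+)$. Property (3) follows from Lemma \ref{lem:boundary} and the inequality
\begin{equation}\label{eq:sine}
|\sin^2\tau-\sin^2\tau'|\ge\sin^2(\tau-\tau')\qquad(0\le\tau,\tau'\le\pi/2).\qedhere
\end{equation}
\end{proof}

\section{Constructing the Selection for Matrices}\label{sec:construct}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
It suffices to find a selection that satisfies \eqref{eq:main} and is locally Lipschitz on $\Omega$. Its values on $\Omega$ are then regular. Lemma \ref{lem:smooth} makes it analytic there by adding a $\frac12$-H\"older function that vanishes on $\partial F$.

If $F$ is a point, a segment or a polygon, its vertices have normal, and hence pairwise decoupled, pre-images. For a point or a segment, apply \eqref{eq:sum} directly. For a polygon with $N$ vertices, triangulate from the mean of the vertices. Give that point the weights $1/N,\dots,1/N$, and interpolate the weights linearly on each triangle. They are Lipschitz on $F$ and positive on $\Omega$, so \eqref{eq:sum} gives the required selection.

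In the remaining case some arc is curved, and we take the paths of Lemma \ref{lem:paths}. Let $\epsilon(t)$ be the real affine function with $y(t)=i\epsilon(t)x(t)$ at $t=0,1$. For $s=\sin^2\varphi$ with $0\le\varphi\le\pi/2$, put
$$G(t,s)=e^{-i\epsilon(t)\varphi}\big(\cos\varphi\;x(t)+\sin\varphi\;y(t)\big),\qquad Z(t,s)=(1-s)a(t)+s\,b(t).$$
Then $f_A\circ G=Z$ by \eqref{eq:sum}, and $G(t,s)=x(t)$ for $t=0,1$. The derivative $\partial_\varphi G$ is Lipschitz in $t$ and vanishes at $t=0,1$. Together with \eqref{eq:sine}, this gives
\begin{equation}\label{eq:G}
\|G(t,s)-G(t',s')\|\le C|t-t'|+C\min(t,1-t)\,|s-s'|^{1/2}.
\end{equation}

For $0<t<1$, let $L_t$ be the line through $a(t)$ and $b(t)$. The open chord between these points lies in $\Omega$, because $a(t)$ is interior to a curved arc. A given point of $\Omega$ lies on one side of $L_t$ for $t$ near $0$ and on the other side for $t$ near $1$. Hence $Z$ maps $[0,1]^2$ onto $F$.

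Write $z=Z(t,s)$ and $z'=Z(t',s')$. The points $a(t')$ and $b(t')$ lie in the same closed half-plane bounded by $L_t$, so
\begin{equation}\label{eq:sep}
|z-z'|\ge\dist(z',L_t)=(1-s')\dist(a(t'),L_t)+s'\dist(b(t'),L_t).
\end{equation}
If $t\ne t'$, then $z=z'$ therefore forces $z=b(t)=b(t')\in\{w_1,\dots,w_k\}$. Thus
$$g(Z(t,s))=G(t,s)$$
defines a selection on $F\setminus\{w_1,\dots,w_k\}$. We estimate it in two ranges of $t$.

\emph{Short chords.} Near $a(0)$, the boundary is the graph over its tangent line of a function whose second derivative lies between two positive constants. The point with abscissa $\xi$ is then at distance at least $c|\xi-\xi_1||\xi-\xi_2|$ from the secant through the points with abscissas $\xi_1,\xi_2$. So if $t_0$ is small and $0<t\le t'\le t_0$, then \eqref{eq:sep} gives $t'(t'-t)\le C|z-z'|$. Also
$$ct|s-s'|\le|z-Z(t,s')|\le|z-z'|+C(t'-t).$$
It follows that $(t'-t)^2$ and $t^2|s-s'|$ are both at most $C|z-z'|$. By \eqref{eq:G},
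$$\|g(z)-g(z')\|\le C|z-z'|^{1/2}.$$
This extends to $t=0$ by continuity of $G$ and $Z$. The same argument applies on $[1-t_0,1]$.

\emph{Long chords.} For $t\in[t_0,1-t_0]$, a disk of fixed radius about the midpoint of the chord lies in $F$. By convexity, boundary points near $a(t)$ avoid the open double cone with vertex $a(t)$ spanned by that disk. So $\dist(a(t'),L_t)\ge c|a(t')-a(t)|$ when $|t-t'|$ is small, and likewise for $b$. Now \eqref{eq:sep} yields
\begin{equation}\label{eq:long}
(1-s')|a(t')-a(t)|+s'|b(t')-b(t)|\le C|z-z'|.
\end{equation}
In particular $|Z(t,s')-z'|\le C|z-z'|$. The lengths of these chords are bounded below, so
\begin{equation}\label{eq:lip}
|s-s'|\le C|z-z'|,\qquad(1-s')|t-t'|\le C|z-z'|.
\end{equation}
This holds for each $t_0>0$, with $C$ depending on $t_0$, and it shows that $g$ is locally Lipschitz on $\Omega$.

Fix $t_0$ as in the short chord estimate, and suppose that $t,t'$ also lie in one interval from Lemma \ref{lem:paths}(3). If $b$ is not constant there, then \eqref{eq:long} gives $|t-t'|^2\le C|z-z'|$. If $b\equiv w_j$, then $\delta(z')\le|z'-w_j|\le C(1-s')$, and \eqref{eq:lip} gives $|t-t'|\le C|z-z'|/\delta(z')$. The roles of $z$ and $z'$ may be exchanged, so in both cases \eqref{eq:G} implies \eqref{eq:main}.

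We have shown that finitely many chords cut $F$ into convex pieces on each of which \eqref{eq:main} holds. For arbitrary $z,z'$, the estimate is trivial if $|z-z'|\ge\delta(z)/2$. Otherwise $\delta\ge\delta(z)/2$ on $[z,z']$, and we add the estimates for the intersections of this segment with the pieces.
\end{proof}

\begin{remark}
Both terms of \eqref{eq:main} are needed, whichever selection $g$ is used. Suppose $\Omega\neq\emptyset$, and let $\ell$ be a supporting function at any $z\in\partial F$. By \eqref{eq:quad}, $\|g(z')-g(z)\|^2\ge\ell(z')/\|\ell(A)\|$. Hence $\|g(z')-g(z)\|\ge c|z'-z|^{1/2}$ along each segment from $z$ into $\Omega$.

The construction above is continuous away from the one-point links, so every $w_j$ is such a link. Let $z,z'\to w_j$ along the two adjacent arcs, at equal distances from $w_j$. Then $|z-z'|\le2\delta(z)$, while $\|g(z)-g(z')\|\to\sqrt2$ by Lemma \ref{lem:boundary}(3). So $1/\delta$ cannot be replaced by $o(1/\delta)$.
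\end{remark}

\section{Selections for Bounded Operators}

Now $A$ is any bounded operator. The set $X$ of extreme points of the planar set $\overline F$ is compact. Our first lemma is a form of Lancaster's theorem \cite{Lancaster}.

\begin{lemma}\label{lem:weak}
Let $y_j\in S$ converge weakly to $y\ne0$, and suppose $f_A(y_j)\to q\in X$. Then $q\in F$.
\end{lemma}

\begin{proof}
We have $f_A(y_j)=\ip{Ay}y+\ip{A(y_j-y)}{y_j-y}+o(1)$ and $\|y_j-y\|^2\to1-\|y\|^2$. So $q=\|y\|^2f_A(y/\|y\|)+(1-\|y\|^2)q'$ for some $q'\in\overline F$. Since $q$ is extreme, $q=f_A(y/\|y\|)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $h$ be a continuous selection on $U\subseteq F$ such that $f_A$ is open at every $h(p)$. Then $h$ extends to a selection on $F$ that is continuous at every point of $U$.
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$, and put $v=h$ on $U$. For $z\in\overline U\setminus U$, let $v(z)$ be a weak limit of $h(z_j)$ for some sequence $z_j\to z$ in $U$. For $z\notin\overline U$, let $v(z)$ be the value of $v$ at a nearest point of $\overline U$. Closed balls are weakly closed, so $v$ is continuous at each $p\in U$. Choose $g(z)\in f_A^{-1}(z)$ with $\|g(z)-v(z)\|\le2\dist(v(z),f_A^{-1}(z))$. This distance is zero on $U$, and by openness it tends to zero as $z\to p\in U$.
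\end{proof}

Given vectors $x_j\in f_A^{-1}(z_j)$, call a selection on $[z_1,z_2]$ \emph{standard} if it has the form
$$(1-s)z_1+sz_2\longmapsto\eta(s)\big(\sqrt{1-s}\,x_1+\sqrt s\,\omega x_2\big),$$
where $\eta$ is continuous, $|\eta|=|\omega|=1$, and $\omega x_2$ is compatible with $x_1$.

\begin{lemma}\label{lem:triangle}
Let $z_1,z_2,z_3$ be distinct extreme points of $F$, let $x_j\in f_A^{-1}(z_j)$, and suppose $x_3$ is not normal. Every standard selection on $[z_1,z_2]$ extends to a continuous selection $g$ on $\Delta=\conv\{z_1,z_2,z_3\}$ such that:
\begin{enumerate}
\item $g$ is standard on all three sides;
\item $g(\sum t_jz_j)=\sum\alpha_jx_j$ with $|\alpha_j|^2\le t_j$, where the $t_j$ are barycentric coordinates;
\item $g(z)$ is regular for $z\in(\Delta\cap\Omega)\setminus[z_1,z_2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $\eta$ extends to a continuous unimodular function on $\Delta$, and such factors do not affect (1)--(3). So we may assume that $x_1,x_2$ are compatible and that the given selection is $y(t)=\cos t\,x_1+\sin t\,x_2$, $0\le t\le\pi/2$.

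Let $\ell,\kappa,\hat x_3$ be as in Lemma \ref{lem:chord}, and put $\sigma_j=\ip{x_j}{\hat x_3}$ for $j=1,2$. Then $\ip{x_j}{x_3}=\gamma_j\sigma_j$ with $\gamma_j\in\R$. We choose a smooth unimodular function $\omega(t)=e^{i\vartheta(t)}$ such that $\re\ip{y(t)}{\omega(t)\hat x_3}=0$ and such that
$$\beta(t)=\re\ip{y(t)}{\omega(t)x_3}$$
is nonnegative and vanishes at $t=0,\pi/2$.

If $\sigma_1,\sigma_2$ are linearly dependent over $\R$, take a constant $\omega$ with $\re(\bar\omega\sigma_j)=0$ for both $j$. Then $\beta=0$. There are two choices of $\omega$ unless $\sigma_1=\sigma_2=0$, in which case every $\omega$ is allowed. By Lemma \ref{lem:chord}(2) we can choose one that is bad for neither side $[z_j,z_3]$.

If $\sigma_1,\sigma_2$ are independent, then $\sigma(t)=\sigma_1\cos t+\sigma_2\sin t$ never vanishes and no phase is bad. Take $\omega=\pm i\sigma/|\sigma|$. Then
$$\beta(t)=\pm(\gamma_2-\gamma_1)\im(\bar\sigma_1\sigma_2)\frac{\sin t\cos t}{|\sigma(t)|},$$
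which is nonnegative for one choice of sign.

For $0\le s\le1$, put
$$u=\sqrt s\,y(t)+\rho\,\omega(t)x_3,\qquad\rho=\sqrt{1-s+s\beta(t)^2}-\sqrt s\,\beta(t).$$
Then $\|u\|^2=s+2\sqrt s\,\rho\beta+\rho^2=1$. For $m=\ell$ and $m=\kappa$ we have $\ip{m(A)u}u=s\,m(f_A(y(t)))$. Hence $f_A(u)=sf_A(y(t))+(1-s)z_3$. Moreover $0\le\rho\le\sqrt{1-s}$, with $\rho=\sqrt{1-s}$ at $t=0,\pi/2$.

The vector $e^{-i(1-s)\vartheta(t)}u$ equals $x_3$ at $s=0$ and $y(t)$ at $s=1$. It therefore defines a continuous extension satisfying (1) and (2). This extension is smooth on $\inter\Delta$, so its values there are regular. On the two new sides, (3) holds by the choice of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Clearly (3) implies (1). Suppose that a selection $g$ on $F$ is continuous at $p$. Every $q\in X$ close to $p$ is a limit of points $z_j\in F$ with $\|g(z_j)-g(p)\|\le\frac12$. A weak limit point of the $g(z_j)$ is nonzero, so $q\in F$ by Lemma \ref{lem:weak}. Thus (1) implies (2). Now assume (2), and let $h$ be the selection on $X\cap F$.

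If $\Omega=\emptyset$, we may assume that $A$ is self-adjoint and not scalar. For each end of the interval $F$ that is attained, take a unit eigenvector. For each end that is not attained, take unit vectors in the spectral subspaces of disjoint intervals converging monotonically to that end. These vectors are pairwise decoupled. Joining consecutive ones by \eqref{eq:sum} gives a continuous selection on all of $F$. So we assume $\Omega\ne\emptyset$.

\smallskip
\emph{Step 1: Vertices.} A \emph{flat} is a maximal nondegenerate segment $\Lambda\subset\partial F$. For each $\epsilon>0$, only finitely many flats are longer than $\epsilon$. By an \emph{endpoint} we mean an endpoint of one of the nonempty intervals $F\cap\Lambda$. Define:
\begin{itemize}
\item $V$ to be $X\setminus F$ together with the endpoints that are not in $F$;
\item $D$ to be a countable dense subset of $X\cap F$ together with the endpoints that are in $F$;
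\item $D_0=D\setminus X$.
\end{itemize}
The extreme points of $F$ are the points of $(X\cap F)\cup D_0$. Extend $h$ arbitrarily to a selection on this set. We need two facts.

(a) \emph{No point of $E$ is in the closure of $V\cup D_0$.} Each point of $(V\cup D_0)\setminus X$ lies on a flat with an end in $X\setminus F$, and each flat carries at most two such points. If they accumulated at $p\in E$, then so would $X\setminus F$, contrary to (2).

(b) \emph{Given $q\in V$ and a finite-dimensional subspace $\mathcal M$, there are unit vectors $e\perp\mathcal M$ with $f_A(e)$ arbitrarily close to $q$. If $q$ is an endpoint of $F\cap\Lambda$, we may require $f_A(e)\in\Lambda$.} Apply Lemma \ref{lem:weak} to $A$, or in the second case to its compression to $\ker\ell(A)$, where $\ell$ supports $F$ along $\Lambda$. We get a weakly null sequence of unit vectors in that space whose values tend to $q$. Project it onto the subspace of vectors of that space orthogonal to $\mathcal M$, which has finite codimension, and normalize.

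\smallskip
\emph{Step 2: A triangulation.} Let $D_2$ be the set of $p\in D$ for which $h(p)$ is normal, and let $D_1=D\setminus D_2$. Enumerate $D=\{z_1,z_2,\dots\}$, and put $\Pi_j=\conv(D_1\cap\{z_1,\dots,z_j\})$. All points of $D_1$ are extreme in $F$. So after the first two, each new point of $D_1$ attaches one triangle along one side of the previous polygon.

By Lemma \ref{lem:chord}, the first segment has a standard selection, with respect to the vectors $h(p)$, that is regular at points of $\Omega$. Repeated use of Lemma \ref{lem:triangle} extends it to a selection $g_1$ on $\conv D_1$. (If $D_1$ has at most one point, let $g_1=h$.) On each $\Pi_j$, the map $g_1$ is continuous, is standard on the sides, and takes values in the span of the $h(p)$ with $p$ a vertex. It is regular at points of $\Omega$.

(c) \emph{Let $\zeta$ be a convex combination of points of $D_1$ with positive weights. If $m(A)g_1(\zeta)=0$, then $m$ vanishes at all of these points.} If $\zeta\in\Omega$, then $m=0$. Otherwise the points are a single vertex or the two ends of a side of some $\Pi_j$, and \eqref{eq:vanish} applies.

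\smallskip
\emph{Step 3: Weights.} Let $Y$ be the set of non-extreme points of $F$. It is the union of $\Omega$ and the relative interiors of the nondegenerate intervals $F\cap\Lambda$, so it is open in $\overline F$.

Attach finitely many points of $D\cup V$ to each $z\in Y$. If $z\in\Omega$, take points whose convex hull has $z$ in its interior. If $z\in\Lambda$, take the two endpoints of $F\cap\Lambda$ and one point off $\Lambda$. Then $z$ has a neighborhood $U$ in $Y$, and there is an $\epsilon>0$, with the following property. Move the attached points that lie in $V$ by less than $\epsilon$, keeping the two endpoints on $\Lambda$ in the second case. Then the points of $U$ are convex combinations of the resulting points, with weights that are continuous on $U$ and all positive on $U\cap\Omega$. In the second case these are barycentric coordinates. In the first, start from positive weights for $z$ and adjust those of three noncollinear points.

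Refine these neighborhoods to a locally finite open cover $U_1,U_2,\dots$ of $Y$ by sets with compact closure in $Y$. Each $U_i$ inherits attached points and a tolerance $\epsilon_i\le1/i$.

For $p\in D_0$, let $B_p=\{z\in F:|z-p|\le r_p\}$. Here $r_p$ is so small that the closed disk of radius $3r_p$ about $p$ meets $\partial F$ only in the relative interior of the flat through $p$, and contains no other endpoint. The $B_p$ are disjoint. A compact subset of $Y$ has positive distance from $X$, so it meets only finitely many of them.

Choose $N(i)$ so that $\{z_1,\dots,z_{N(i)}\}$ contains every point of $D$ attached to a set $U_{i'}$ that meets $U_i$, and every $p\in D_0$ such that $B_p$ meets $U_i$. For $i=1,2,\dots$ in turn, use (b) to move each point of $V$ attached to $U_i$, in the permitted way, to a point $f_A(e)$. Choose each of these \emph{auxiliary vectors} $e$ orthogonal to all vectors $m(A)m'(A)y$, where $m,m'$ are affine and $y$ is one of $h(z_1),\dots,h(z_{N(i)})$ or an earlier auxiliary vector.

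A partition of unity subordinate to $(U_i)$ now gives convex combinations
$$z=\sum_{q\in D}t_q(z)\,q+\sum_et_e(z)f_A(e)\qquad(z\in Y).$$
We modify the weights on each $B_p\setminus\{p\}$. Write $z=(1-\tau)p+\tau z^*$ with $|z^*-p|=r_p$, so that $z^*\in Y$. Use $\tau$ times the weights of $z^*$, and add $1-\tau$ to the weight of $p$. The resulting weights have these properties:
\begin{itemize}
\item They are continuous on $Y$, and locally only finitely many are nonzero.
\item For $z\in\Omega$, the points with positive weight are not collinear.
\item If $e$ belongs to $U_i$ and $t_e(z)>0$, then $t_q(z)>0$ only for $q\in\{z_1,\dots,z_{N(i)}\}$.
\item For $p\in D_0$, we have $t_p(z)\to1$ as $z\to p$.
\end{itemize}

\smallskip
\emph{Step 4: The selection.} For $z\in Y$, define $t_0=\sum_{q\in D_1}t_q$ and $t_0\zeta=\sum_{q\in D_1}t_q\,q$. Put
\begin{equation}\label{eq:g}
g(z)=\sqrt{t_0}\,g_1(\zeta)+\sum_{q\in D_2}\sqrt{t_q}\,h(q)+\sum_e\sqrt{t_e}\,e,
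\end{equation}
where the first term is zero if $t_0=0$. On the extreme points of $F$, put $g=h$.

Any two different terms $u,u'$ of \eqref{eq:g} satisfy $\ip{m(A)u}{m'(A)u'}=0$ for all affine $m,m'$. If one of them is auxiliary, this holds by construction. Otherwise one is normal, and it follows from Lemma \ref{lem:chord}(1). By \eqref{eq:sum}, $g$ is a selection, and it is continuous on $Y$. If $m(A)g(z)=0$, then $m(A)$ annihilates each term separately. By (c), $m$ then vanishes at every point with positive weight. So $g$ has regular values on $\Omega$.

\smallskip
\emph{Step 5: Continuity up to phase.} Let $p\in E\cup D_0$, and let $Q$ be the orthogonal projection onto $h(p)^\perp$. We claim that $Qg(z)\to0$ as $z\to p$ in $F$. Along extreme points of $F$, this follows from (2) and (a) if $p\in E$. A point of $D_0$ is isolated among the extreme points. So let $z\in Y$.

Let $t'_q$, for $q\in D_1$, be $t_0$ times the barycentric coordinates of $\zeta$ in the triangulation of Step 2. At most three of them are nonzero. By Lemma \ref{lem:triangle}(2),
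\begin{equation}\label{eq:Q}
\|Qg(z)\|\le\Big(3\sum_{q\in D_1}t'_q\|Qh(q)\|^2\Big)^{1/2}+\Big(\sum_{q\in D_2\setminus\{p\}}t_q+\sum_et_e\Big)^{1/2}.
\end{equation}

Suppose $p\in E$. The weights $t'_q$ on $D_1$, $t_q$ on $D_2$ and $t_e$ at $f_A(e)$ form a probability measure on $\overline F$ with barycenter $z$. Since $p$ is extreme in $\overline F$, these measures converge weakly to the unit mass at $p$ as $z\to p$. So the first term of \eqref{eq:Q} tends to zero by the continuity of $h$ at $p$. The points $q\in D_2\setminus\{p\}$ stay away from $p$, because $h(q)\perp h(p)$. An auxiliary vector belonging to $U_i$ has positive weight only on $U_i$ and finitely many sets $B_{p'}$, and these have positive distance from $X$. So as $z\to p$, only indices $i\to\infty$ occur. The corresponding points $f_A(e)$ are within $1/i$ of $V$, and they stay away from $p$ by (a). Thus the second term tends to zero as well.

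Suppose $p\in D_0$, and let $\Lambda$ be the flat through $p$. Since $t_p\to1$, the second term of \eqref{eq:Q} tends to zero. So does the first if $p\in D_2$. If $p\in D_1$, then $\zeta\to p$, and it suffices to show that $t'_p\to1$. This is clear if $D_1$ is finite. Otherwise suppose that it fails, and recall that $p$ is isolated in $D$. Along some sequence the vertices and the weights $t'_q$ then converge to a measure with barycenter $p$ that is not the unit mass at $p$. This measure is carried by $\Lambda$ and has atoms on both sides of $p$. Hence some edges of the triangulation converge to a segment of $\Lambda$ that has $p$ in its relative interior. But the triangulation has an edge $[p,q]$ with $q\notin\Lambda$, and the relative interiors of those edges would eventually meet it. This is impossible, and the claim is proved.

\smallskip
\emph{Step 6: Conclusion.} The set $F_E=E\cup(F\setminus X)=E\cup D_0\cup Y$ is convex, since it arises from $F$ by deleting extreme points. By Steps 4 and 5, the map $z\mapsto\C g(z)$ from $F$ to the projective space of $\HH$ is continuous at each $p\in F_E$. In particular $f_A$ is open at every unit vector of $\C g(p)$. A complex line bundle over a convex subset of the plane is trivial. So, after multiplying by unimodular factors, we may assume that $g$ restricted to $F_E$ is continuous. Lemma \ref{lem:smooth} makes it real analytic on $\Omega$ while keeping it continuous on $F_E$. Lemma \ref{lem:extend} then extends it to a selection as in (3).
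\end{proof}

\section{Strong and Weak Continuity in Infinite Dimensions}

We use the one-dimensional case of Michael's selection theorem \cite[Theorem 1.2]{Michael}. Let $\Phi$ be a lower semicontinuous map from a paracompact space of dimension at most one to the nonempty closed subsets of a complete metric space. If the values of $\Phi$ are path connected and form an equi-locally path connected family, then $\Phi$ has a continuous selection.

\begin{proof}[Proof of Theorem \ref{thm:strongweak}]
(1) Let $E$ be the set of points of $X\cap F$ where $f_A^{-1}$ is strongly continuous. It lies in $\partial F$, so its dimension is at most one, and $f_A^{-1}$ is lower semicontinuous on it. The fiber over an extreme point is the unit sphere of a closed complex subspace \cite{Embry}. Any two points of such a sphere are joined in it by a great circle arc whose diameter is their distance. So Michael's theorem gives a continuous selection on $E$. By Lemma \ref{lem:extend}, condition (1) of Theorem \ref{thm:operator} holds, and condition (3) gives the result.

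(2) We adapt an operator of Kalisch \cite{Kalisch} by adding atoms to the underlying measure. Let $R=\{q_1,q_2,\dots\}$ be the set of rational multiples of $2\pi$ in $(0,2\pi)$. Let $\mu$ be Lebesgue measure on $(0,2\pi)$ plus a mass $2^{-j}$ at each $q_j$. The formula
$$(T_0u)(s)=e^{is}u(s)+\int_s^{2\pi}ie^{ir}u(r)\,dr$$
defines a bounded operator on $L^2(\mu)$, and $T_0\mathbf 1_{(0,t]}=e^{it}\mathbf 1_{(0,t]}$ for $0<t\le2\pi$.

For $t\in(0,2\pi)\setminus R$, this eigenvalue has a one-dimensional eigenspace. Indeed, an eigenvector $u$ agrees $\mu$-almost everywhere with
$$(e^{it}-e^{is})^{-1}\int_s^{2\pi}ie^{ir}u(r)\,dr .$$
This function of $s$ is locally absolutely continuous on $(0,t)$ and on $(t,2\pi]$. Its derivative is zero almost everywhere, and it vanishes at $2\pi$. Since $\mu(\{t\})=0$, $u$ is a multiple of $\mathbf 1_{(0,t]}$.

Let $T=T_0\oplus e^{i}T_0$ on $L^2(\mu)\oplus L^2(\mu)$. We pass from eigenvectors of $T$ to a numerical range by an identity of the type used by Ando \cite{Ando}. Let $\HH$ be the same space with the equivalent inner product $[x,y]=\ip xy+\ip{Tx}{Ty}$, and put $A=2(I+T^*T)^{-1}T$. Here $T^*$, and the norm below, refer to the original inner product. Then $[Ax,x]=2\ip{Tx}x$, so
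$$[x,x]-\re\big(\bar z\,[Ax,x]\big)=\|Tx-zx\|^2\qquad(|z|=1).$$
Thus $F(A)$ lies in the closed unit disk, and for $|z|=1$ the fiber $f_A^{-1}(z)$ is the unit sphere of $\ker(T-z)$ in $\HH$. These kernels are nonzero, so $F(A)$ is the whole disk.

The normalized indicator functions in the first summand give a selection on the circle that is continuous at $z$ unless $z$ is a root of unity. Those in the second summand give one that is continuous at $z$ unless $e^{-i}z$ is a root of unity. Since $e^i$ is not a root of unity, at least one of the two is continuous at any given $z$. By Theorem \ref{thm:operator} with $E=\{z\}$, some selection on the disk is continuous at $z$ and on the interior. So $f_A^{-1}$ is weakly continuous everywhere.

Finally, suppose that $u_1(z)\oplus u_2(z)$ is a continuous selection on an open arc of the circle. Take $q\in R$ with $e^{iq}$ in the arc. Letting $t\to q$ from each side through $(0,2\pi)\setminus R$ shows that $u_1(e^{iq})$ is a multiple of both $\mathbf 1_{(0,q)}$ and $\mathbf 1_{(0,q]}$. These are linearly independent in $L^2(\mu)$, so $u_1(e^{iq})=0$. Since $R$ is dense, $u_1\equiv0$. In the same way $u_2\equiv0$, which is impossible for unit vectors.
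\end{proof}

\end{document}
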